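\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Three Nominal Groups Suffice: Receiver Operating Characteristic Analysis with an Unknown Transformation and a Reference Standard of Unknown Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Receiver operating characteristic (ROC) analysis with an imperfect reference standard usually assumes that the error rates of the reference are known and that its errors are independent of the biomarker given disease status. We show that both assumptions can be removed when the reference has three categories. We suppose that the latent classes follow a common density ratio model whose baseline distribution and biomarker transformation are both unspecified. If the three observed distributions are linearly independent and the slopes avoid finitely many hyperplanes, then the data determine the minimal number of classes, however large, together with the class distributions, the error rates and the transformation. Two categories are not enough. For an unknown basis of dimension $d$, the threshold is $d+2$ categories. The proof rests on the Ax--Schanuel theorem. For a bounded increasing transformation, we further prove that the maximum empirical likelihood estimators of the error rates, the ROC curve, the area under it and Youden's index are $\sqrt n$-consistent and semiparametrically efficient, and that the bootstrap is valid. These estimators use only the ranks of the biomarker and require neither smoothing nor a compact parameter space.
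\end{abstract}

\section{Introduction}

The receiver operating characteristic (ROC) curve describes how well a continuous biomarker $T$ separates diseased individuals ($D=1$) from healthy ones ($D=0$). If $F_+$ and $F_-$ are the distribution functions of $T$ in these two populations, then
\begin{equation}\label{roc}
\mathrm{ROC}(u)=1-F_+\{F_-^{-1}(1-u)\},\qquad 0<u<1 .
\end{equation}
Its usual summaries are the area $\mathrm{AUC}=\int_0^1\mathrm{ROC}(u)\,du$ and Youden's index $J=\sup_t\{F_-(t)-F_+(t)\}$.

Often $D$ is not observed, and an imperfect reference standard assigns each individual to a nominal group $R$. Every nominal group is then a mixture of true classes. \citet{Sun2024} and \citet{Sun2025} recover the ROC curve from two nominal groups when the mixing proportions are known and $T\perp R\mid D$. Under the same two assumptions, \citet{Chang2026} obtain $\sqrt n$ inference from a density ratio model (DRM) in which $\log(dF_+/dF_-)$ is linear in a Box--Cox transformation of $T$. They list unknown mixing proportions and more than two classes as open problems.

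Both assumptions are demanding. The mixing proportions are hard to learn without a gold standard. Conditional independence typically fails when severe cases both have larger biomarker values and are easier for the reference to detect \citep{Brenner1996}, and conclusions can be sensitive to how the dependence is modeled \citep{AlbertDodd2004}.

Existing remedies need other information. Three conditionally independent measurements identify nonparametric latent class models \citep{HallZhou2003,Allman2009}, but two give only partial identification \citep{Henry2014}. \citet{Garcia2017} allow dependence within a parametric model. \citet{Katz2019} recover unknown proportions under irreducibility conditions, with a mixing matrix of full column rank. The result closest to ours is that of \citet{Zhang2026}, who identify an unknown confusion matrix under a multiclass DRM. Their basis function and number of classes are known, and their confusion matrix is square and invertible. \citet{ZhangChen2022} estimate the basis of a DRM, but from correctly labeled samples.

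We ask how many nominal groups are needed when none of these ingredients is known. Let $S\in\{1,\dots,K\}$ be a latent class, let $F_k$ be the law of $T$ given $S=k$, and suppose that
\begin{equation}\label{drm}
dF_k(t)=\exp\{\alpha_k+\beta_k^\top h(t)\}\,dF_1(t),\qquad k=1,\dots,K,
\end{equation}
where $K$, the baseline $F_1$ and the $\RR^d$-valued function $h$ are unspecified. One might expect to need at least $K$ groups, since otherwise the mixture equations cannot be inverted even when the proportions are known. In fact the answer does not depend on $K$. Our contributions are the following.
\begin{itemize}
\item[(i)] We prove that $d+2$ nominal groups identify the whole model when the slopes lie outside one algebraic hypersurface, and that $d+1$ groups do not. For a scalar transformation, three groups identify any number of classes.
\item[(ii)] We deduce that the ROC curve is identified without known error rates and without conditional independence given $D$. If $h$ is a Box--Cox transformation, two groups already suffice.
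\item[(iii)] For bounded increasing $h$, we prove that $K$ can be selected consistently, that the global maximum empirical likelihood estimator is efficient, and that the bootstrap is valid.
\end{itemize}
The main tool for (i) is the functional transcendence theorem of \citet{Ax1971}. \citet{Amendola2026} recently applied it to a different question, the number of modes of a Gaussian mixture.

Section~\ref{sec2} states the identifiability results and defines the estimators. Section~\ref{sec3} treats inference, and Section~\ref{sec4} discusses limitations. All proofs are in the Supplementary Material that follows.

\section{Problem setup and estimation}\label{sec2}

\subsection{Problem setup and identifiability}

We observe $(T,R)$ with $R\in\{1,\dots,L\}$. In this subsection $T$ may take values in any measurable space. Every class and every nominal group has positive probability. Let $Q$ be the unknown $L\times K$ matrix with entries $Q_{lk}=\Pr(R=l\mid S=k)$. We use four assumptions.
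\begin{enumerate}
\item[A1.] $T\perp R\mid S$.
\item[A2.] Model \eqref{drm} holds with measurable $h$ and distinct slopes $\beta_1=0,\beta_2,\dots,\beta_K\in\RR^d$.
\item[A3.] The law of $h(T)$ has no atoms if $d=1$, and has a Lebesgue density if $d>1$.
\item[A4.] The rank of $Q$ is at least $d+2$.
\end{enumerate}
Under A2 and A3 the $F_k$ are linearly independent. Thus A4 says that $d+2$ of the observed group distributions are linearly independent. For $d=1$ the groups could be negative, equivocal and positive readings, or a binary reading crossed with a second factor such as season. Since $h$ may be bounded, we do not need any biomarker value that points to a single class.

\begin{theorem}\label{thm1}
For every $d\ge1$ and $K,L\ge d+2$ there is a nonzero polynomial $\Delta$ in $\beta=(\beta_2,\dots,\beta_K)$, with integer coefficients, that has the following property.

Suppose that A1--A4 hold and $\Delta(\beta)\ne0$. Let a second model satisfy A1 and A2 with a basis $\wt h$ of dimension $d$ and at most $K$ classes, and let it give the same law of $(T,R)$. Then it has exactly $K$ classes, it gives the same law of $(T,R,S)$ after relabeling, and $\wt h(T)$ is almost surely an invertible affine function of $h(T)$.

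For $d=1$, $\Delta$ is a product of linear forms with integer coefficients. In particular, $\Delta(\beta)\ne0$ whenever $\beta_2,\dots,\beta_K$ are linearly independent over $\QQ$.
\end{theorem}

The admissible slopes form an open set of full measure that does not depend on $Q$, $h$ or $F_1$. No rank or genericity condition is imposed on the second model.

Two special cases matter for ROC analysis. In both, $T$ is real, $d=1$ and $h$ is nondecreasing, and in neither is $T\perp R\mid D$ assumed.
\begin{description}
\item[Model I (disease spectrum).] The class with the smallest slope is healthy. The other $K-1$ classes are stages of disease, each with its own error rates.
\item[Model II (direct dependence).] Here $S=(R,D)$ and $K=2L$, so A1 is vacuous. Each cell has its own slope, and within each nominal group the diseased cell has the larger one.
\end{description}

\begin{corollary}\label{cor1}
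Under the conditions of Theorem~\ref{thm1}, the law of $(T,R)$ determines the law of $(T,R,D)$ within Model~I with at most $K$ classes, and also within Model~II. In particular, it determines the ROC curve, the prevalence and the accuracy of the reference standard.
\end{corollary}

To explain the theorem we rewrite the model. Put $m_{lk}=\Pr(R=l,S=k)e^{\alpha_k}$. Let $M=(m_{lk})$ have columns $m_k$, and write $\theta=(M,\beta)$. For $x\in\RR^d$ define
\begin{equation}\label{curve}
p_\theta(x)=\sum_{k=1}^K m_ke^{\beta_k^\top x},\qquad
\gamma_\theta(x)=\frac{p_\theta(x)}{\one^\top p_\theta(x)},\qquad
s_{\theta,k}(x)=\frac{\one^\top m_k\,e^{\beta_k^\top x}}{\one^\top p_\theta(x)},
\end{equation}
where $\one$ is the vector of ones. Normalizing the columns of $M$ gives $Q$, and $\gamma_\theta=Qs_\theta$. By Bayes' formula,
\begin{equation}\label{post}
\Pr(R=l\mid T)=\gamma_{\theta,l}\{h(T)\},\qquad \Pr(S=k\mid T)=s_{\theta,k}\{h(T)\}.
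\end{equation}
By a \emph{parameter} we mean any nonnegative $M$ without zero columns, together with distinct slopes of which the first is zero. Any parameter, any $h$ and any marginal law $H$ of $T$ define a model satisfying A1 and A2.

When $d=1$ and $h$ is unknown, the data reveal an arc of the curve $\gamma_\theta$ but not its parametrization. With three groups this is a plane arc, and Theorem~\ref{thm1} says that its shape determines $\theta$. With two groups it is a line segment, and the conclusion fails.

\begin{proposition}\label{prop1}
Let $2\le L\le d+1$, and take any law of $(T,R)$ for which the probabilities $\Pr(R=l\mid T)$ are bounded away from zero. For every $K\ge L$ there is a nonempty open set of parameters with $K$ classes, each of which reproduces this law with a suitable $h$. Hence $Q$ is not identifiable, even if $K$ is known.
\end{proposition}

The other restrictions in Theorem~\ref{thm1} are also needed. Multiplying $p_\theta$ by $1+e^{c^\top x}$ leaves $\gamma_\theta$ unchanged, so, as usual for mixtures, only the representation with the fewest classes can be unique. Some slopes must also be excluded. Let $d=1$, $K=L=3$ and $(\beta_1,\beta_2,\beta_3)=(0,1,2)$, and let $0<c<\inf e^h$. The substitution $e^h=c+e^{\wt h}$ then gives another three-class model with first column $m_1+cm_2+c^2m_3$.

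In the two-group design of \citet{Chang2026}, the Box--Cox family can take the place of the third group. Write $B(t;\kappa)=(t^\kappa-1)/\kappa$, with $B(t;0)=\log t$.

\begin{proposition}\label{prop2}
Let $T>0$, and let A1--A3 hold with $h=B(\cdot;\kappa)$. Suppose that $Q$ has rank at least two and that $\beta_2,\dots,\beta_K$ are linearly independent over $\QQ$. Then $\kappa$, $K$ and the law of $(T,R,S)$ are identifiable, up to relabeling, among models with a Box--Cox basis and at most $K$ classes.
\end{proposition}

\subsection{Empirical likelihood estimation}

From now on $T$ is real, $d=1$, and $(T_i,R_i)$, $i=1,\dots,n$, is a random sample. Let $\mathcal H$ be the set of nondecreasing functions with values in $[-\infty,\infty]$, and extend $\gamma_\theta$ and $s_\theta$ to $\pm\infty$ by continuity. To fix the scale of $M$ and the location and scale of $h$, let $\Theta_j$ be the set of parameters with $j$ classes such that
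\begin{equation}\label{norm}
0=\beta_1<\dots<\beta_j=1,\qquad \one^\top m_1=\one^\top m_j=1 .
\end{equation}
The set $\Theta_1$ consists of single probability vectors $m_1$.

In the empirical likelihood of \citet{Owen2001}, we place the masses on the marginal law $H$. They are then unconstrained apart from summing to one, and their optimal values are $1/n$. By \eqref{post}, the remaining part of the log-likelihood is
\[
\ell_n(\theta,h)=\sum_{i=1}^n\log\gamma_{\theta,R_i}\{h(T_i)\}.
\]
Given $\Theta\subset\Theta_K$, a maximum empirical likelihood estimator (MELE) is any maximizer $(\wh\theta,\wh h)$ of $\ell_n$ over $\Theta\times\mathcal H$. It is defined arbitrarily if there is no maximizer. In Model~I we take $\Theta=\Theta_K$. In Model~II we take the elements of $\Theta_{2L}$ whose matrix has exactly one nonzero entry in each column and two in each row. An unknown $K$ is replaced by
\[
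\wh K=\min\,\arg\max_{j\ge1}\Big\{\sup_{\Theta_j\times\mathcal H}\ell_n-j\lambda_n\Big\},
\qquad \lambda_n/\sqrt n\to\infty,\quad\lambda_n/n\to0 .
\]

\subsection{Estimation of the ROC curve and summary measures}

We estimate $A_k(t)=\Pr(T\le t,S=k)$ by
\[
\wh A_k(t)=\frac1n\sum_{i=1}^nI(T_i\le t)\,s_{\wh\theta,k}\{\wh h(T_i)\},
\]
where $I(\cdot)$ is the indicator function. Summing the $\wh A_k$ over the healthy classes and normalizing gives $\wh F_-$, and the diseased classes give $\wh F_+$. Substitution in \eqref{roc} gives $\wh{\mathrm{ROC}}$, and likewise $\wh{\mathrm{AUC}}$ and $\wh J$. These three estimators and $\wh\theta$ depend on the $T_i$ only through their ranks.

\section{Statistical inference}\label{sec3}

\subsection{Asymptotic properties}

Let $\theta_0\in\Theta$ be the true parameter. We add three assumptions.
\begin{enumerate}
\item[A5.] The distribution function $H$ is continuous, and $h=h_0\circ H$ for a continuous, strictly increasing $h_0:[0,1]\to\RR$.
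\item[A6.] The curve $\gamma_{\theta_0}$ is one-to-one on $[-\infty,\infty]$, and its derivative does not vanish on $\RR$.
\item[A7.] Near $\theta_0$, the set $\Theta$ consists exactly of the elements of $\Theta_K$ whose matrix has the same zero entries as the true one.
\end{enumerate}
A5 holds when $T$ is continuous, its support is a compact interval, and $h$ is continuous and strictly increasing there. A6 holds when $\rho_k=E(R\mid S=k)$ is nondecreasing in $k$ and not constant. Indeed, the derivative of $\sum_l l\gamma_{\theta_0,l}(x)$ is the covariance of $\rho_k$ and $\beta_k$ under the weights $s_{\theta_0,k}(x)$, which is then positive. A7 holds in Model~I when $Q$ has positive entries, and always in Model~II. Under A7, $\Theta$ is locally an open subset of an affine space, and $\partial_\theta$ refers to coordinates on that space.

Define the scores
\[
U_\theta(x,r)=\partial_\theta\log\gamma_{\theta,r}(x),\qquad
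V_\theta(x,r)=\partial_x\log\gamma_{\theta,r}(x).
\]
An omitted subscript means $\theta=\theta_0$, omitted arguments mean $(x,r)=(h(T),R)$, and a prime denotes $\partial_x$. Put
\begin{gather*}
\iota(x)=\sum_r\gamma_r(x)V(x,r)^2,\qquad
\xi(x)=\frac1{\iota(x)}\sum_r\gamma_r(x)U(x,r)V(x,r),\\
\psi=U-\xi V,\qquad \mathcal I=E(\psi\psi^\top),\qquad
\dot A_k(t)=E\{I(T\le t)(\partial_\theta s_k-\xi s_k')\}.
\end{gather*}
By A6, $\iota(x)>0$ for all real $x$.

\begin{theorem}\label{thm2}
Suppose that A1--A7 hold and that $\Delta$ does not vanish at the true slopes.
\begin{enumerate}
\item[(i)] With probability tending to one, $\wh K=K$ and the MELE exists.
\item[(ii)] The matrix $\mathcal I$ is nonsingular, and
\[
\sqrt n(\wh\theta-\theta_0)=\frac1{\sqrt n}\sum_{i=1}^n\mathcal I^{-1}\psi\{h(T_i),R_i\}+o_p(1)\stackrel d\longrightarrow N(0,\mathcal I^{-1}).
\]
\item[(iii)] Uniformly in $t$, $\wh A_k(t)$ is asymptotically linear with influence function
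\[
\varphi_{k,t}=I(T\le t)\,(s_k+s_k'V/\iota)-A_k(t)+\dot A_k(t)^\top\mathcal I^{-1}\psi .
\]
\item[(iv)] The process $\sqrt n(\wh{\mathrm{ROC}}-\mathrm{ROC})$ converges weakly in $\ell^\infty(0,1)$ to a centered Gaussian process, and $\sqrt n(\wh{\mathrm{AUC}}-\mathrm{AUC})$ has a centered normal limit. So does $\sqrt n(\wh J-J)$ if $F_--F_+$ has a unique maximizer on the scale $H(t)$, as it always does in Model~I.
\item[(v)] The estimators in (ii)--(iv) are regular and semiparametrically efficient in the model with $\theta\in\Theta$, $h\in\mathcal H$ and $H$ unrestricted.
\end{enumerate}
\end{theorem}

When $K>L$, the $F_k$ are not all linear combinations of the observed distributions, so they cannot be estimated by inverting the mixture. Theorem~\ref{thm2} shows that they are still estimable at the parametric rate, although $h$ need not be differentiable.

\subsection{Bootstrap confidence intervals}

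Draw $n$ pairs with replacement from the sample and recompute the MELE, including $\wh h$. The number of classes is kept at its value in the original fit.

\begin{theorem}\label{thm3}
Under the conditions of Theorem~\ref{thm2}, let $\wh\nu$ be any estimator in parts (ii)--(iv) and let $\wh\nu^*$ be its bootstrap version. Given the data, $\sqrt n(\wh\nu^*-\wh\nu)$ converges weakly in probability to the limit law of $\sqrt n(\wh\nu-\nu)$.
\end{theorem}

Percentile intervals therefore have asymptotically correct coverage whenever the limiting variance is positive. They account for estimating both the transformation and the accuracy of the reference.

\section{Discussion}\label{sec4}

Under a DRM with an unknown scalar transformation, the decisive design choice is a third nominal group. It replaces knowledge of the error rates, of the transformation and of the number of classes, and it allows the reference to depend on the biomarker given disease status.

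The results have limits. Identification comes from the common exponential form \eqref{drm}, which remains a substantive assumption. A model with only two classes violates A4 for every $L$, and needs outside information such as that in Proposition~\ref{prop2}. Our limit theorems are pointwise, and precision may be poor near such models or near the zeros of $\Delta$. The proof gives no bound on the degree of $\Delta$.

The estimation theory is restricted to bounded scalar $h$. It does not cover the sensitivity and specificity at the Youden cutoff, which depend on $h$ at a single point. Finally, the likelihood is not concave, and we have not studied its numerical maximization or finite-sample behavior.

\section*{Supplementary Material}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

\section{Proofs of the identifiability results}

We use three published theorems.
\begin{enumerate}
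\item[(T1)] \citet[Theorem 3]{Ax1971}. Let $f_1,\dots,f_N$ be real analytic on a connected open subset of $\RR^r$ and linearly independent over $\QQ$ modulo constants. Then the transcendence degree of $\RR(f_1,\dots,f_N,e^{f_1},\dots,e^{f_N})$ over $\RR$ is at least $N$ plus the maximal rank of the Jacobian of $(f_1,\dots,f_N)$.
\item[(T2)] \citet{Wilkie1996} and \citet{vdDM1994}. Call a subset of $\RR^m$ \emph{definable} if it is described by a first-order formula built from real constants, $+$, $\times$, $<$ and $\exp$. Every definable set is a finite union of definable analytic cells. Each cell is an analytic submanifold, analytically diffeomorphic to a connected open subset of some $\RR^r$.
\item[(T3)] \citet{Borel1897}. If $f_1,\dots,f_N$ are entire and no difference $f_i-f_j$ with $i\ne j$ is constant, then $e^{f_1},\dots,e^{f_N}$ are linearly independent over $\CC$.
\end{enumerate}
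We call a definable set with empty interior \emph{thin}. By (T2), a thin set is Lebesgue null, a finite union of thin sets is thin, and a thin subset of $\RR$ is finite. For a second parameter $\wt\theta$ with $\wt K$ classes, we write $\wt p,\wt\gamma,\wt s,\wt Q$ for the associated objects.

\begin{lemma}\label{lem1}
Suppose that $\beta_2,\dots,\beta_K$ are linearly independent over $\QQ$ and that $M$ has rank at least two. If $\wt\gamma=\gamma$ on $\RR^d$ and $\wt K\le K$, then $\wt p(x)=e^{a+b^\top x}p(x)$ for some $a$ and $b$. Hence $\wt K=K$, and after relabeling $\wt Q=Q$ and $\wt s=s$.
\end{lemma}

\begin{proof}
We have $p_l\wt p_j=p_j\wt p_l$ for all $l,j$. Split $\wt p$ into parts according to the coset of $\sum_k\mathbb Z\beta_k$ that contains each slope. Exponentials with distinct slopes are linearly independent, so each part satisfies the same identities.

A nonzero part has the form $e^{b^\top x}u(z)$. Here $u$ is a vector of Laurent polynomials in the algebraically independent functions $z_k=e^{\beta_k^\top x}$, $k\ge2$. The entries of $p$ are affine in $z$. Two of them are linearly independent, and hence coprime in the ring of Laurent polynomials. Unique factorization gives $u=cp$ for a nonzero Laurent polynomial $c$. Summing over the parts, $\wt p=Cp$ for a finite exponential sum $C$.

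The Newton polytope of $\one^\top u=c\,\one^\top p$ is the Minkowski sum of those of its factors, and that of $\one^\top p$ is a simplex of dimension $K-1$. Thus $u$ has $K$ affinely independent exponents. Since $\wt K\le K$, there is only one part, $\wt K=K$, and $\wt\beta_2,\dots,\wt\beta_K$ are linearly independent over $\QQ$. Also $\wt M$ has rank at least two, because $\gamma$ is not constant.

We may therefore exchange the two parameters and obtain $p=\wt C\wt p$ for a finite exponential sum $\wt C$. Then $C\wt C=1$. Comparing the largest and smallest slopes in lexicographic order shows that $C$ has a single term, and its coefficient is positive.
\end{proof}

Let $K\ge d+2$ and regard $\beta$ as a $d\times(K-1)$ matrix. We call the slopes \emph{generic} if
\begin{enumerate}
\item[G1.] $\det(\beta N)\ne0$ for every integer $(K-1)\times d$ matrix $N$ of rank $d$;
\item[G2.] no affine map of $\RR^d$ induces a nontrivial permutation of $\beta_1,\dots,\beta_K$.
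\end{enumerate}
Under G1, $\beta$ maps any $j\le d$ linearly independent rational vectors to vectors that are linearly independent over $\RR$. In particular, $\beta_2,\dots,\beta_K$ span $\RR^d$ and are linearly independent over $\QQ$.

Nongeneric slopes are zeros of countably many nonzero integer polynomials. This is clear for G1. If G2 fails for a permutation $\pi$, then the matrix with rows $(1,\beta_k^\top,\beta_{\pi(k)}^\top)$ has rank at most $d+1$. Since $K\ge3$, $\pi$ does not act as a scalar on $\RR^K/\RR\one$. That space has dimension greater than $d$, so some $d$-dimensional subspace of it is not invariant under $\pi$. Hence some minor of order $d+2$ is a nonzero polynomial.

For $d=1$, G1 implies G2. The affine map would be a reflection, so $\beta_k+\beta_{\pi(k)}$ would not depend on $k$, and for $K\ge3$ this is a nontrivial integer relation. Only linear forms are therefore needed when $d=1$.

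For two parameters, put
\[
W=\{(x,y)\in\RR^d\times\RR^d:\gamma(x)=\wt\gamma(y)\}.
\]
By the projection of a subset of $W$ we mean its projection on $x$. The next lemma is the key step.

\begin{lemma}\label{lem2}
Suppose that G1 holds and $M$ has rank at least $d+2$. Let $\wt\theta$ be arbitrary, and let $\mathcal C\subset W$ be an analytic cell whose projection is not thin. Then $y=\sigma(x)$ on $\mathcal C$ for an invertible affine map $\sigma$.
\end{lemma}

\begin{proof}
Regard $x$ and $y$ as analytic functions on $\mathcal C$. In this paragraph and the next, spans are taken modulo constants. The coordinates of $x$ are linearly independent, and by Sard's theorem their Jacobian has rank $d$ somewhere. Let $\mathcal V$ and $\wt{\mathcal V}$ be the $\QQ$-spans of the functions $\beta_k^\top x$ and $\wt\beta_k^\top y$, respectively. Then $\dim\mathcal V=K-1$. Put
\[
a=\dim\wt{\mathcal V},\qquad \lambda=\dim(\mathcal V\cap\wt{\mathcal V}),\qquad \mu=\min(\lambda,d).
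\]
Let $z_k=e^{\beta_k^\top x}$, so that $z_1=1$. Let $\mathbb E$ be the field generated over $\RR$ by the functions $e^{\wt\beta_k^\top y}$, and let $\tau$ be the transcendence degree of $\mathbb E(z,x,y)$ over $\RR$. Extend $\beta_2^\top x,\dots,\beta_K^\top x$ to a basis of $\mathcal V+\wt{\mathcal V}$ using some of the $\wt\beta_k^\top y$. By (T1),
\begin{equation}\label{lower}
\tau\ge(K-1+a-\lambda)+d .
\end{equation}

We now bound $\tau$ from above. By G1, $\mathcal V\cap\wt{\mathcal V}$ contains $\mu$ elements that are linearly independent over $\RR$. They lie in the real span of the coordinates of $x$, and also in that of the coordinates of $y$. Hence $\RR(x,y)$ has transcendence degree at most $2d-\mu$. The field $\mathbb E$ has transcendence degree at most $a$.

The entries of $g=\gamma(x)=\wt\gamma(y)$ belong to $\mathbb E$, and
\[
(\mathrm{Id}-g\one^\top)Mz=0 .
\]
The matrix $\mathrm{Id}-g\one^\top$ has a one-dimensional kernel, so this linear system over $\mathbb E$ has rank at least $d+1$. Thus $z_1,\dots,z_K$ span a vector space over $\mathbb E$ of dimension at most $K-d-1$, and this space contains $1$. It follows that $\mathbb E(z)$ has transcendence degree at most $K-d-2$ over $\mathbb E$. Altogether,
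\begin{equation}\label{upper}
\tau\le(2d-\mu)+a+(K-d-2).
\end{equation}

Both $K$ and $a$ cancel between \eqref{lower} and \eqref{upper}, leaving $\lambda\ge\mu+1$. Therefore $\mu=d$, and every coordinate of $x$ is an affine function of $y$. This affine map is invertible because the projection of $\mathcal C$ has interior points.
\end{proof}

We say that $\wt\theta$ is a \emph{reparametrization} of $\theta$ through an invertible affine map $\sigma$ if $\wt K=K$ and, after relabeling, $\wt Q=Q$ and $\wt s\circ\sigma=s$. We call $\theta$ \emph{rigid} if, for every $\wt\theta$ with $\wt K\le K$, one of the following holds:
\begin{enumerate}
\item[(a)] the projection of $W$ is thin;
\item[(b)] $\wt\theta$ is a reparametrization of $\theta$ through some $\sigma$, and $\{(x,y)\in W:y\ne\sigma(x)\}$ has a thin projection.
\end{enumerate}

\begin{lemma}\label{lem3}
If the slopes are generic and $M$ has rank at least $d+2$, then $\theta$ is rigid.
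\end{lemma}

\begin{proof}
Write $W$ as a finite union of analytic cells. If all their projections are thin, (a) holds. Any other cell lies on the graph of some $\sigma$, by Lemma~\ref{lem2}. Then $\wt\gamma\circ\sigma=\gamma$ on an open set, and hence everywhere. Lemma~\ref{lem1}, applied to $\wt p\circ\sigma$, shows that $\wt\theta$ is a reparametrization of $\theta$ through $\sigma$.

Suppose two cells give $\sigma_1$ and $\sigma_2$, and put $\omega=\sigma_1^{-1}\circ\sigma_2$. Then $\gamma\circ\omega=\gamma$, so $p\circ\omega=e^{a+b^\top x}p$ by Lemma~\ref{lem1}. If $A$ is the linear part of $\omega$, the map $v\mapsto A^\top v-b$ permutes the slopes. By G2 the permutation is trivial, so $s\circ\omega=s$. The map $s$ is one-to-one because the slopes span $\RR^d$. Thus $\sigma_1=\sigma_2$, and (b) holds.
\end{proof}

For estimation we need an infinitesimal version of rigidity. Let $d=1$. For a direction $(\dot M,\dot\beta)$, put
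\[
\dot p(x)=\sum_k(\dot m_k+x\dot\beta_km_k)e^{\beta_kx}.
\]
We call $\theta$ \emph{nondegenerate} if the following holds. Whenever $\dot p(x)$ lies in the span of $p(x)$ and $p'(x)$ for all $x$ in an open interval, there are constants $c_1,\dots,c_4$ with
\begin{equation}\label{trivial}
\dot m_k=(c_1+c_2\beta_k)m_k,\qquad\dot\beta_k=c_3+c_4\beta_k\qquad(k=1,\dots,K).
\end{equation}

\begin{lemma}\label{lem4}
If $d=1$, the slopes are generic and $M$ has rank at least three, then $\theta$ is nondegenerate.
\end{lemma}

\begin{proof}
The exterior product $\dot p\wedge p\wedge p'$ vanishes on an interval, and the functions $x,e^{\beta_2x},\dots,e^{\beta_Kx}$ are algebraically independent. Let $\Lambda=\mathrm{diag}(\beta_1,\dots,\beta_K)$. Separating the powers of $x$ and using homogeneity gives
\[
Nz\wedge Mz\wedge M\Lambda z=0\qquad\text{for all }z\in\CC^K,
\]
both for $N=\dot M$ and for $N=M\,\mathrm{diag}(\dot\beta_1,\dots,\dot\beta_K)$.

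The algebraic set $Y=\{z\in\CC^K:Mz\wedge M\Lambda z=0\}$ is the union of $\ker M$ and the kernels of $M(\Lambda-c\,\mathrm{Id})$, $c\in\CC$. If $c$ is not a slope, this kernel is $(\Lambda-c\,\mathrm{Id})^{-1}\ker M$, and these kernels sweep out a set of dimension at most $(K-3)+1$. If $c$ is a slope, one column of $M$ is lost and the rank is still at least two. Hence $Y$ has codimension at least two.

Outside $Y$ we can write $Nz=a(z)Mz+b(z)M\Lambda z$ uniquely, with $a$ and $b$ holomorphic and homogeneous of degree zero. Holomorphic functions extend across analytic sets of codimension two. Continuity at the origin then shows that $a$ and $b$ are constant, and they are real because they are real at real $z$. The two choices of $N$ give \eqref{trivial}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We first pass from countably many exceptional hypersurfaces to finitely many, by a uniformity argument of the kind used by \citet{Kirby2006}. Let $\mathcal B$ be the set of $\beta$ for which some parameter $(M,\beta)$ with $M$ of rank at least $d+2$ fails to be rigid or, when $d=1$, fails to be nondegenerate. For fixed $d,K,L$ both properties are first-order, so $\mathcal B$ is definable.

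By Lemmas~\ref{lem3} and~\ref{lem4}, $\mathcal B$ is covered by the zero sets of the countably many polynomials found above. Write $\mathcal B$ as a finite union of analytic cells. By Baire's theorem, on each cell one of these polynomials vanishes on a nonempty relatively open subset. By analyticity it vanishes on the whole cell. Let $\Delta$ be the product of the polynomials so chosen. Then A4 and $\Delta(\beta)\ne0$ imply that $\theta$ is rigid, and also nondegenerate if $d=1$.

If the two models give the same law of $(T,R)$, then $(h(T),\wt h(T))\in W$ almost surely by \eqref{post}. By A3, $h(T)$ falls in a given thin set with probability zero. This excludes (a). By (b), $\wt h(T)=\sigma\{h(T)\}$ almost surely, and after relabeling the two models have the same $Q$ and the same $\Pr(S=k\mid T)$. By A1 they give the same law of $(T,R,S)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
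If the second model has classes with equal slopes, merge them. This preserves A1 and A2, so Theorem~\ref{thm1} applies. Both transformations are nondecreasing and $h(T)$ is not constant, so $\sigma$ is increasing. The relabeling therefore preserves the order of the slopes. In both models, this order and $Q$ determine which classes are diseased.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop1}]
The vector of conditional probabilities of $R$ given $T$ lies in a compact subset $\mathcal K$ of the open simplex. Take $M^*=(\mathrm{Id}_L,0)$ and distinct slopes with $\beta_2,\dots,\beta_L$ linearly independent. Formula \eqref{curve} still defines $\gamma_{\theta^*}$, which is a submersion of $\RR^d$ onto the open simplex. By the implicit function theorem and compactness, $\gamma_\theta$ has a measurable right inverse on $\mathcal K$ for every $\theta$ near $\theta^*$. Composing it with the conditional probabilities defines $h$. The nearby $\theta$ whose matrix is positive form the required open set.
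\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop2}]
The functions $b(u)=B(e^u;\kappa)$ and $\wt b(u)=B(e^u;\wt\kappa)$ are entire. Equality of the laws gives $p\{b(u)\}\wedge\wt p\{\wt b(u)\}=0$ for uncountably many $u$. Hence, on all of $\CC$,
\[
\sum_{k,j}(m_k\wedge\wt m_j)\exp(\beta_kb+\wt\beta_j\wt b)=0 .
\]
If $\kappa\ne\wt\kappa$, then $1,b,\wt b$ are linearly independent. By (T3), $m_k\wedge\wt m_j=0$ for all $k$ and $j$, so $M$ has rank one, a contradiction. Thus $\kappa=\wt\kappa$ and $\wt\gamma=\gamma$, and Lemma~\ref{lem1} completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}

By the construction of $\Delta$, $\theta_0$ is rigid and nondegenerate. Replacing $T$ by $H(T)$, we may assume that $T$ is uniform on $[0,1]$ and $h=h_0$. Let $P$ be the law of $(T,R)$ and put $g_0=\gamma_{\theta_0}\circ h_0$. This function is one-to-one, and its entries are bounded away from zero. Below, $c$ and $C$ denote positive constants.

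Steps 1--4 are deterministic. Let $\eps_n\downarrow0$, and let $P_n$ be any finitely supported probability measures such that
\begin{equation}\label{path}
\eps_n^{-1}(P_n-P)I(T\le t,R=l)\longrightarrow Z_l(t)\quad\text{uniformly in }t,
\end{equation}
where each $Z_l$ is continuous and $Z_l(0)=0$. We compute the estimators with $P_n$ in place of the empirical measure.

For a function $f(t,r)$, let $\|f\|_{BV}$ be the maximum over $r$ of its supremum norm plus its total variation in $t$. Then
\begin{gather}
|(P_n-P)f|\le C\eps_n\|f\|_{BV},\label{E1}\\
(P_n-P)f_n=o(\eps_n)\quad\text{if }\|f_n\|_{BV}=O(1)\text{ and }P|f_n|\to0 .\label{E2}
\end{gather}
The first bound is integration by parts. For the second, approximate each $Z_l$ uniformly by a $C^1$ function vanishing at $0$. The integral of $f_n$ against that function's derivative tends to zero, and the remainder is bounded as in \eqref{E1}.

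\paragraph{Step 1: a likelihood inequality.}
Let $g=\gamma_\theta\circ h$ with $(\theta,h)\in\Theta_j\times\mathcal H$. The tail sums $\sum_{i\ge k}s_{\theta,i}(x)$ are nondecreasing in $x$. Summation by parts in $\gamma_\theta=Qs_\theta$ shows that each entry of $g$ has total variation at most $j-1$.

Following \citet{vdG1993}, put $f_g=\log\{(g_R+g_{0,R})/(2g_{0,R})\}$. Then $\|f_g\|_{BV}\le Cj$. Concavity of the logarithm and Pinsker's inequality give
\begin{equation}\label{basic}
\tfrac12P_n\log(g_R/g_{0,R})\le P_nf_g\le(P_n-P)f_g-c\|g-g_0\|_2^2 .
\end{equation}
Suppose that $j=K$ and that $g=g_n$ has likelihood at least that of $g_0$. By \eqref{E1}, $\|g_n-g_0\|_2^2\le C\eps_n$. Then \eqref{E2} applies to $f_{g_n}$ and improves this to
\begin{equation}\label{rate}
\|g_n-g_0\|_2^2=o(\eps_n).
\end{equation}

\paragraph{Step 2: consistency without compactness.}
We claim that if $j\le K$, $(\theta_n,h_n)\in\Theta_j\times\mathcal H$ and $\gamma_{\theta_n}\circ h_n\to g_0$ in $L^2$, then $j=K$ and $\theta_n\to\theta_0$.

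We may pass to subsequences. By Helly's theorem applied to the tail sums, assume that $s_n=s_{\theta_n}\circ h_n\to s^*$ pointwise and $Q_n\to Q^*$. Choose a set $G$ of positive measure on which $Q^*s^*=g_0$ and on which $\mathcal J=\{k:s_k^*(t)>0\}$ is constant. Since $g_0$ is one-to-one, $\mathcal J$ has at least two elements. Let $k_0$ and $k_1$ be its smallest and largest elements.

For $t\in G$, the value $h_n(t)$ is eventually finite. For $k\in\mathcal J$ we then have
\[
\log\frac{s_{n,k}(t)}{s_{n,k_0}(t)}=a_{nk}+b_{nk}\log\frac{s_{n,k_1}(t)}{s_{n,k_0}(t)},
\qquad b_{nk}=\frac{\beta_{nk}-\beta_{nk_0}}{\beta_{nk_1}-\beta_{nk_0}}\in[0,1],
\]
with constants $a_{nk}$. Along a subsequence $b_{nk}\to b_k$. Evaluating at one point of $G$ shows that $a_{nk}$ has a finite limit $a_k$. Thus on $G$ the $s_k^*$, $k\in\mathcal J$, are proportional to $\exp(a_k+b_ky)$, where $y=\log(s^*_{k_1}/s^*_{k_0})$ is nondecreasing.

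Merging classes with equal $b_k$ gives a parameter $\wt\theta$ with at most $j$ classes such that $(h_0(t),y(t))\in W$ for $t\in G$. The set $h_0(G)$ is infinite. By rigidity, $\wt\theta$ is a reparametrization of $\theta_0$ through some $\sigma$, and $y=\sigma\circ h_0$ at all but finitely many points of $G$. Hence $j=K$, $\mathcal J=\{1,\dots,K\}$, no classes were merged, and $\sigma$ is increasing.

By \eqref{norm}, we now have $b_{nk}=\beta_{nk}$ and $a_{nk}=\log\one^\top m_{nk}$. So $\theta_n\to\wt\theta\in\Theta_K$. As $\sigma$ is increasing, the relabeling is trivial. Every element of $\Theta_K$ satisfies $\log\{s_K(x)/s_1(x)\}=x$, so $\sigma$ is the identity and $\wt\theta=\theta_0$. This proves the claim.

By Step~1 and the claim, all pairs whose likelihood is at least the true one eventually have $\theta$ in a fixed compact neighborhood of $\theta_0$ in $\Theta$. The values of $h$ on the support of $P_n$ also range over a compact set, and the likelihood is continuous. Thus the MELE exists for large $n$. Moreover, $\delta_n=\wh\theta-\theta_0\to0$, and $\wh g=\gamma_{\wh\theta}\circ\wh h$ satisfies \eqref{rate}.

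The claim also shows that $\|g-g_0\|_2\ge c$ whenever $j<K$. Take $\eps_n=n^{-1/2}$. By \eqref{E1} and \eqref{basic}, the difference $\sup_{\Theta_j\times\mathcal H}\ell_n-\ell_n(\theta_0,h_0)$ is eventually at most $-cn$ for $j<K$, and is at most $Cj\sqrt n$ for all $j$. It is nonnegative for $j=K$. Since $j\le(K+1)(j-K)$ for $j>K$, we have $\wh K=K$ eventually.

\paragraph{Step 3: expansion of $\wh\theta$.}
This step uses the efficient score method of \citet{Huang1996}. First suppose that $v^\top\mathcal Iv=0$. Then $v^\top\partial_\theta\gamma_r=(v^\top\xi)\gamma_r'$ on the range of $h_0$ for every $r$. For the direction $v$, this places $\dot p$ in the span of $p$ and $p'$. Nondegeneracy gives \eqref{trivial}, and \eqref{norm} forces $c_1=\dots=c_4=0$. So $\mathcal I$ is nonsingular.

For $\theta$ near $\theta_0$ and $x\in[-\infty,\infty]$ with $\gamma_{\theta,r}(x)>0$, we have
\begin{equation}\label{score}
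|U_\theta(x,r)|\le C\{1+|\log\gamma_{\theta,r}(x)|\}.
\end{equation}
Indeed, the derivatives in the nonzero entries of $M$ are bounded. For $1<k<K$ we have $s_{\theta,k}(x)\le Ce^{-c|x|}$. The derivative in $\beta_k$ is zero at $\pm\infty$, and for finite $x$ its absolute value is at most $|x|s_{\theta,k}+|x|\min(1,s_{\theta,k}/\gamma_{\theta,r})$. This gives \eqref{score}. In particular, $\partial_\theta\gamma_\theta$ is uniformly bounded.

Let $\eta_n$ be $\wh h-h_0$ truncated to $[-1,1]$. By A6 and compactness,
\[
|\eta_n|\le C|\gamma_{\theta_0}(\wh h)-\gamma_{\theta_0}(h_0)|\le C(|\wh g-g_0|+|\delta_n|).
\]
Write $r_n$ for any quantity of order $o(\eps_n)+O(|\delta_n|^2)$. By \eqref{rate}, $P\eta_n^2=r_n$.

Put $x_0=1+\sup|h_0|$ and $G_n=\{t:|\wh h(t)|\le x_0\}$. This is an interval, and $|\eta_n|=1$ outside it. So $P(T\notin G_n)=r_n$, and $P_n(T\notin G_n)=r_n$ by \eqref{E2}. The function $I(T\in G_n)\log(\wh g_R/g_{0,R})$ has nonpositive mean under $P$ and satisfies the hypotheses of \eqref{E2}. Therefore
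\[
0\le P_n\log(\wh g_R/g_{0,R})\le o(\eps_n)+CP_n(T\notin G_n)-P_n\{I(T\notin G_n)|\log\wh g_R|\},
\]
and so
\begin{equation}\label{tail}
P_n\{I(T\notin G_n)(1+|\log\wh g_R|)\}=r_n .
\end{equation}

Let $\chi$ be smooth, compactly supported and equal to one on $[-x_0,x_0]$. For each direction $v$ and small $|\tau|$, the pair $(\wh\theta+\tau v,\ \wh h-\tau v^\top(\chi\xi)\circ\wh h)$ belongs to $\Theta\times\mathcal H$. The log-likelihood has zero derivative along this path at $\tau=0$. By \eqref{score} and \eqref{tail}, we obtain
\begin{equation}\label{eq}
P_n\psi_n=r_n,\qquad
\psi_n=I(T\in G_n)\{U_{\wh\theta}(\wh h,R)-\xi(\wh h)V_{\wh\theta}(\wh h,R)\}.
\end{equation}

We next record a general expansion. Taylor's formula gives
\[
\wh g_r-g_{0,r}=g_{0,r}\{U(h_0,r)^\top\delta_n+V(h_0,r)\eta_n\}+O(|\delta_n|^2+\eta_n^2).
\]
Where $|\eta_n|=1$, this holds simply because all terms are bounded. Suppose that $u$ is bounded, that $|u_n-u|\le C(|\delta_n|+|\eta_n|)$, and that $\sum_r\wh g_r(t)u_n(t,r)=0$ for all $t$. Then $E(u_n\mid T)=\sum_r(g_{0,r}-\wh g_r)u_n(T,r)$, and hence
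\begin{equation}\label{mean}
E(u_n\mid T)=-E(uU^\top\mid T)\delta_n-E(uV\mid T)\eta_n+O(|\delta_n|^2+\eta_n^2).
\end{equation}

These conditions hold for $u_n=\psi_n$ and $u=\psi$. Since $E(\psi V\mid T)=0$ and $E(\psi U^\top)=\mathcal I$, we get $P\psi_n=-\mathcal I\delta_n+r_n$. Because $\wh h$ is monotone, $\|\psi_n\|_{BV}=O(1)$, and \eqref{E2} gives $(P_n-P)\psi_n=P_n\psi+o(\eps_n)$. With \eqref{eq}, this yields $\mathcal I\delta_n=P_n\psi+r_n$. As $\delta_n\to0$ and $P_n\psi=O(\eps_n)$, we conclude that
\begin{equation}\label{theta}
\delta_n=\mathcal I^{-1}P_n\psi+o(\eps_n),\qquad P\eta_n^2=o(\eps_n).
\end{equation}

\paragraph{Step 4: expansion of $\wh A_k$.}
Put $u_n=I(T\in G_n)\,(s_k'/\iota)(\wh h)\,V_{\wh\theta}(\wh h,R)$. We first show that
\begin{equation}\label{block}
\sup_t|P_n\{I(T\le t)u_n\}|=o(\eps_n).
\end{equation}
Let $x\in[-x_0,x_0]$ be a value of $\wh h$ on the support of $P_n$. Its \emph{block} is the smallest interval $[t_-,t_+]$ containing the support points at which $\wh h=x$. At the support points, monotonicity is preserved if we move this value slightly in either direction on the whole block, or lower it slightly on an initial part. Hence
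\[
\Sigma_n(t)=P_n\{I(t_-\le T\le t)V_{\wh\theta}(x,R)\}\ge0\quad(t_-\le t\le t_+),\qquad\Sigma_n(t_+)=0 .
\]
Complete blocks contribute nothing to \eqref{block}. It is therefore enough to show that $\sup_t\Sigma_n(t)=o(\eps_n)$ along any sequence of blocks, with values $x_n$.

The block lengths tend to zero, because $P\eta_n^2\to0$ and $h_0$ is strictly increasing. Pass to a subsequence along which $x_n\to x^*$ and $t_\pm\to t^*$. By \eqref{E2}, uniformly on the block,
\[
\Sigma_n(t)=\int_{t_-}^t\phi_n\{h_0(w)\}\,dw+o(\eps_n),\qquad
\phi_n(y)=\sum_r\gamma_{\theta_0,r}(y)V_{\wh\theta}(x_n,r).
\]
If $x^*\ne h_0(t^*)$, then $|\eta_n|$ is eventually bounded away from zero on the block. By \eqref{theta} the block has length $o(\eps_n)$, which suffices.

If $x^*=h_0(t^*)$, then $\phi_n'\to\iota(x^*)>0$ uniformly on $h_0([t_-,t_+])$. The integral is thus eventually convex in $t$. It vanishes at $t_-$ and is $o(\eps_n)$ at $t_+$, so it is at most $o(\eps_n)$ throughout. This proves \eqref{block}.

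Consequently, uniformly in $t$,
\[
\wh A_k(t)=P_n\big[I(T\le t)\{s_{\wh\theta,k}(\wh h)+u_n\}\big]+o(\eps_n).
\]
Write $P_n=(P_n-P)+P$. In the first part, \eqref{E2} allows us to replace the expression in braces by $s_k+s_k'V/\iota$. For the second part, Taylor's formula and \eqref{mean} with $u=s_k'V/\iota$ give
\begin{align*}
s_{\wh\theta,k}(\wh h)&=s_k+(\partial_\theta s_k)^\top\delta_n+s_k'\eta_n+O(|\delta_n|^2+\eta_n^2),\\
E(u_n\mid T)&=-s_k'\xi^\top\delta_n-s_k'\eta_n+O(|\delta_n|^2+\eta_n^2).
\end{align*}
The terms linear in $\eta_n$ cancel. By \eqref{theta},
\begin{equation}\label{A}
\sup_t|\wh A_k(t)-A_k(t)-P_n\varphi_{k,t}|=o(\eps_n).
\end{equation}

\paragraph{Step 5: limit laws and the bootstrap.}
Regard $(\wh\theta,\wh A_1,\dots,\wh A_K)$ as a function of the $L$ subdistribution functions of $P_n$, and assign the true values to $P$. The functions $\psi$ and $\varphi_{k,t}$ are uniformly bounded in $\|\cdot\|_{BV}$. Thus \eqref{theta} and \eqref{A} say that this map is Hadamard differentiable at $P$, tangentially to the limits allowed in \eqref{path}.

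For the empirical measure and $\eps_n=n^{-1/2}$, the left side of \eqref{path} converges weakly to a Gaussian process with continuous paths that vanish at $0$. Part (i) follows from Step~2 by almost sure representation. Parts (ii) and (iii) and their bootstrap versions follow from the functional delta method \citep[Theorems 3.9.4 and 3.9.11]{vdVW1996}.

The functions $F_-$ and $F_+$ have continuous positive densities on $[0,1]$. Inversion and composition are therefore Hadamard differentiable at them \citep[Lemmas 3.9.23 and 3.9.27]{vdVW1996}, and the AUC is a continuous linear functional of the ROC curve. The supremum is Hadamard differentiable, tangentially to continuous functions, at a continuous function with a unique maximizer. In Model~I the derivative of $F_--F_+$ is an increasing affine function of $s_1\circ h_0$. It is thus strictly decreasing, and the maximizer is unique. The chain rule proves part (iv) and completes the proof of Theorem~\ref{thm3}.

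\paragraph{Step 6: efficiency.}
Consider the submodels
\[
dH_\tau=(1+\tau w)\,dH,\qquad\theta_\tau=\theta_0+\tau v,\qquad h_\tau=h_0+\tau\,\zeta\circ h_0,
\]
where $w$ is bounded with mean zero and $\zeta$ is smooth. They lie in the model for small $|\tau|$ and have scores $b=w+v^\top U+\zeta V$. Direct calculation gives $E(\mathcal I^{-1}\psi\,b)=v$ and
\[
E(\varphi_{k,t}\,b)=E\{I(T\le t)(s_kw+v^\top\partial_\theta s_k+\zeta s_k')\}.
\]
These are the derivatives of $\theta$ and $A_k(t)$ along the submodel, so both influence functions are gradients. Since $h_0$ is one-to-one, both lie in the closed linear span of the scores. They are therefore the efficient influence functions. Part (v) follows from \citet[Lemma 25.23 and Section 25.7]{vdV1998}. \qed

\end{document}
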